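\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Low temperature acoustic properties of interacting defects\\ and the cut-off of the Tunneling Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The acoustic response of quantum tunneling defects with $1/r^3$ couplings of random sign is bounded without expanding in the interaction. The bounds hold in any volume. For small dimensionless coupling $g$, the interactions cannot open a gap larger than a constant times $g^2\Delta_{\rm M}$, where $\Delta_{\rm M}$ is the largest tunneling splitting. At temperatures above this scale, apart from a logarithmic factor, the absorption spectrum and speed of sound of the Tunneling Model become exact as $g\to0$, when resolved to any fixed fraction of $k_{\rm B}T$. At lower frequencies the interactions can only soften the glass. With parameters estimated for {\em a}-SiO$_2$, at least 45\% of the weighted spectrum below the reported cut-off of 6.6\,mK survives as $T\to0$. A gradual depletion is not excluded.
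\end{abstract}

\maketitle

The Tunneling Model (TM) attributes the low temperature behavior of glasses to independent two-level defects with asymmetry $\Delta$, tunneling splitting $\Delta_0$ and energy $\sqrt{\Delta^2+\Delta_0^2}$ \cite{phillips}. Their resonant response makes the speed of sound vary as $\delta v/v=C\ln T+{\rm const}$, where $C$ is the tunneling strength. Thompson, Lawes, Parpia and Pohl found that {\em a}-SiO$_2$ departs from this law below 25\,mK \cite{thompson}. They fitted the departure with a cut-off of 6.6\,mK, named defect interactions as a possible cause, and left the role of interactions open. Cut-offs of a few mK have also been inferred from dielectric and thermal data \cite{rogge,strehlow}. Later acoustic work followed the logarithm to 3\,mK, below which the data could mean either a 1.5\,mK cut-off or a heat leak \cite{feff06}. The same choice arises today in nanomechanical resonators \cite{youssefi}. Interactions are a natural suspect. The coupling between neighboring defects has been estimated to reach 100\,mK \cite{kettemann}, and it has been proposed that it makes the tunneling incoherent \cite{enss}.

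Existing theory treats the question approximately. Stability arguments and expansions in pairs of defects give a shallow logarithmic ``dipole gap'' \cite{bse,burin}, and simulations of classical defects give power laws when the random fields are weak \cite{churkin}. To my knowledge, no earlier work limits what all orders of the interaction can do to the response of quantum defects. I prove two such results here. The first, Eq.~(\ref{main}), is an explicit lower bound on the low energy absorption. The second, Eq.~(\ref{limit}), states that the interacting system reproduces the TM when the dimensionless coupling is small. Neither involves the mean coupling between neighbors, and neither assumes that the excitations are localized.

The model is the usual one for interacting defects \cite{burin,burin98}. With $\hbar=k_{\rm B}=1$,
\begin{equation}
H=\frac12\sum_i\left(\Delta_i\sigma^z_i-\Delta_{0i}\sigma^x_i\right)+\sum_{i<j}J_{ij}\sigma^z_i\sigma^z_j ,\qquad J_{ij}=\frac{u_{ij}}{r_{ij}^3}.
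\label{model}
\end{equation}
All random parameters are independent, and a bar denotes their average. The positions are uniform in a periodic box of volume $V$. The $u_{ij}$ have a common symmetric distribution, and couplings with $|J_{ij}|>J_{\rm M}$ are discarded to represent a core radius. The $\Delta_i$ are centered Gaussians of variance $W^2$. The $\ln\Delta_{0i}$ are uniform between $\ln\Delta_1$ and $\ln\Delta_{\rm M}$, and $\Lambda=\ln(\Delta_{\rm M}/\Delta_1)$. There are $\frac12P_0\Lambda\sqrt{2\pi}\,WV$ defects, so that the flat distribution $P_0\,d|\Delta|\,d\Delta_0/\Delta_0$ of the TM results for $W\to\infty$. This limit is taken first, and the terms dropped in it will be shown to vanish uniformly in $V$. Per unit $\Delta$ and per unit $\ln\Delta_0$, the mean number of neighbors whose coupling has magnitude in $dJ$ is at most
\begin{equation}
g\,\frac{dJ}{J^2},\qquad g=\frac{2\pi}{3}P_0\,\overline{|u|}.
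\label{count}
\end{equation}
The defects are in equilibrium at temperature $T=1/\beta$. Relaxation by phonons is omitted, as is appropriate well below the maximum of the speed of sound.

A strain $\epsilon$ adds $\epsilon\sum_i\gamma_i\sigma_i^z$ to $H$, where $\gamma_i=\pm\gamma$ have independent random signs. Only the response of each defect to its own field then survives the average. At imaginary frequency $i\nu$ this response is $\chi(\nu)=\int w(dE)\,E^2/(E^2+\nu^2)$, where $w$ is a positive measure on $E\geq0$ whose total mass is the isothermal susceptibility. With mass density $\rho$, $C=P_0\gamma^2/\rho v^2$ and $t(E)=\tanh(E/2T)$,
\begin{equation}
\frac{\delta v}{v}=-CR(\nu),\qquad
R(\nu)=\frac14\int_{\Delta_1}^{\Delta_{\rm M}}\frac{d\Delta_0}{\Delta_0}\int_{-\infty}^{\infty}d\Delta\;e^{-\Delta^2/2W^2}\,\overline{\chi(\nu)}
=\int_0^\infty dE\,\frac{n(E)\,t(E)\,E}{E^2+\nu^2}.
\label{R}
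\end{equation}
The last form defines $n(E)$, in terms of which the linear internal friction at frequency $E$ is $Q^{-1}=\pi Cn(E)t(E)$. In the TM, $n=1$ for $\Delta_1\ll E<\Delta_{\rm M}$, while a cut-off makes $n$ vanish below it. By the Kramers--Kronig relations, $-CR(\nu)$ is the average of the real frequency $\delta v/v$ over a Lorentzian of width $\nu$. It differs from $\delta v/v$ at the real frequency $\nu$ by the principal value $\pi^{-1}\int dz\,Q^{-1}(\nu e^z)/\sinh2z$, which is negligible where $Q^{-1}$ is smooth and much smaller than $C$.

Three estimates are needed before the results can be stated. The first concerns the {\it free energy of one defect} in arbitrary surroundings. Write $H=H_{\rm B}+\frac12(\Delta\sigma^z-\Delta_0\sigma^x)+h\sigma^z$, where $h=\sum_jJ_j\sigma^z_j$. Let $F_\pm$ and $\langle\cdot\rangle_\pm$ be the free energies and thermal averages of $H_{\rm B}\pm h$. From here on, $\Delta$ includes the static shift $\Delta_{\rm c}=F_+-F_-$, and the total free energy $F(\Delta,\Delta_0)$ is measured from $(F_++F_-)/2$. The quantity
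\begin{equation}
a=F_-+2\langle h\rangle_--F_+\ \geq0
\end{equation}
is the free energy that the surroundings release after a sudden flip of $\sigma^z$ from $-1$ to $+1$. It depends on neither $\Delta$ nor $\Delta_0$.

Expanding in the tunneling terms turns the partition function into a sum over imaginary time histories with positive weights. Consider a history $s(\tau)$ of the chosen defect which takes the values $s_k$ for durations $\tau_k$ and spends a total time $\ell$ at $+1$. Its weight is that of an isolated defect multiplied by
\[
I[s]=e^{\ell F_++(\beta-\ell)F_-}\,{\rm Tr}\prod_ke^{-\tau_k(H_{\rm B}+s_kh)}
=e^{\ell\Delta_{\rm c}}\Big\langle\exp\Big(-2\int_{s=+1}h(\tau)\,d\tau\Big)\Big\rangle_- ,
\]
where the average runs over the histories of the other defects. H\"older's inequality for traces, applied to the first form, and Jensen's inequality, applied to the second as in Feynman's polaron theory \cite{feynman}, give
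\begin{equation}
e^{-a\ell}\leq I[s]\leq1 .
\label{I}
\end{equation}
Let $f(\Delta,\Delta_0)=-T\ln[2\cosh(\sqrt{\Delta^2+\Delta_0^2}/2T)]$ be the free energy of an isolated defect. Since $2\ell=\beta+\int s\,d\tau$, the sum over histories yields
\begin{equation}
f(\Delta,\Delta_0)\leq F(\Delta,\Delta_0)\leq f(\Delta+a,\Delta_0)+a/2\leq f(\Delta,\Delta_0)+a .
\label{F}
\end{equation}
Keeping only the two constant histories gives in addition $F(\Delta,\Delta_0)\leq F(\Delta,0)=f(\Delta,0)\leq-|\Delta|/2$.

These inequalities confine the range of asymmetries in which a defect responds. For $y>0$,
\begin{equation}
\ln(2\cosh y)\leq y+e^{-2y}\leq y\coth y .
\label{cosh}
\end{equation}
Hence $\ln^2(2\cosh y)-y^2$ decreases from $\ln^22<1/2$, and
\[
-\tfrac12\sqrt{\Delta^2+D^2}\leq F\leq-\tfrac12|\Delta|,\qquad D=\sqrt{\Delta_0^2+2T^2}.
\]
As $F$ is concave in $\Delta$, it follows that $\mu(d\Delta)=-\partial_\Delta^2F\,d\Delta$ is a probability measure and that $F=-\frac12\int|\Delta-z|\,\mu(dz)$. In the same way $\sqrt{\Delta^2+D^2}=\int|\Delta-z|\,q(z)\,dz$, with $q(z)=\frac12D^2(z^2+D^2)^{-3/2}$. Both measures have mean zero. Every convex function $\phi$ is a linear function plus a positive superposition of kinks, so
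\begin{equation}
\int\phi\,d\mu\leq\int\phi\,q\,dz,\qquad\mbox{and in particular}\qquad\int|z|\,\mu(dz)\leq D .
\label{convex}
\end{equation}

We can now drop the Gaussian factor in Eq.~(\ref{R}). The shift $\Delta_{\rm c}$ is odd under reversal of all $J_j$, and changes by at most $4|J_j|$ when one of them is reversed. The Efron--Stein inequality and Eq.~(\ref{count}) therefore give
\begin{equation}
\tfrac14\overline{\Delta_{\rm c}^2}\leq\overline{\textstyle\sum_jJ_j^2}\leq\sqrt{2\pi}\,g\Lambda J_{\rm M}W .
\label{J2}
\end{equation}
Each response that we integrate over $\Delta$ is bounded by a constant times the isothermal susceptibility $-4\partial_\Delta^2F$. By Eq.~(\ref{convex}), the error made is at most a constant times $(D+\overline{|\Delta_{\rm c}|})/W=O(W^{-1/2})$.

The second estimate shows that the {\it released energy} $a$ is usually small, whatever collective rearrangement the flip sets off. For every $x>0$,
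\begin{equation}
\overline{\min(1,a/x)}\leq\eta(x)\equiv g\int_{\Delta_1}^{\Delta_{\rm M}}\frac{d\Delta_0}{\Delta_0}\left[4\ln_+\frac{4J_{\rm M}^2}{xD}+21\sqrt{\frac Dx}\,\right],
\label{eta}
\end{equation}
where the subscript $+$ denotes the positive part. The proof averages each neighbor over its own random field, an idea familiar from Refs.~\cite{wegner,aw}.

When $\sigma^z=-1$, the neighbors have asymmetries $\xi_j=\Delta_j-2J_j$. By Pinsker's inequality, their distribution lies within $(\sum_jJ_j^2)^{1/2}/W$ of the centered Gaussian in total variation. By Eq.~(\ref{J2}), we may thus take the $\xi_j$ to be centered and independent of the $J_j$, at a cost $O(W^{-1/2})$. Let ${\cal F}$ be the free energy of the surroundings as a function of their asymmetries. It is concave. Switch on the couplings one at a time, in the order of their labels, and put
\[
p_k=4(J_1,\ldots,J_k,0,\ldots,0),\qquad a_k={\cal F}(\xi)+p_k\cdot\nabla{\cal F}(\xi)-{\cal F}(\xi+p_k)\geq0 .
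\]
Then $a_0=0$, and the last $a_k$ equals $a$. The average of $a_k$ over the sign of $J_k$ is $a_{k-1}+b_k$, where
\[
b_k={\cal F}(\xi+p_{k-1})-\tfrac12\sum_\pm{\cal F}(\xi+p_{k-1}\pm4J_ke_k)\geq0
\]
and $e_k$ is the $k$th unit vector. The function $\Phi(a)=\min(1,a/x)$ is concave and subadditive. Therefore $\overline{\Phi(a_k)}\leq\overline{\Phi(a_{k-1})}+\overline{\Phi(b_k)}$, and
\begin{equation}
\overline{\Phi(a)}\leq\sum_k\overline{\Phi(b_k)} .
\label{sum}
\end{equation}

Each $b_k$ is a second difference in a single asymmetry. The first estimate, applied now to defect $k$, gives $b_k=\frac12\int(y-|\Delta-z|)_+\,\mu(dz)$. Here $y=4|J_k|$, and $\Delta$ is $\xi_k$ plus a shift that does not depend on $\xi_k$. Introduce the convex function
\[
\phi(z)=\sqrt{2x/q(z)}=2\sqrt x\,(z^2+D^2)^{3/4}/D
\]
and the interval $A_y=\{z:\phi(z)<y\}$, which is empty unless $y>2\sqrt{xD}$. Use $\Phi\leq1$ within a distance $y$ of $A_y$. Elsewhere use $\Phi(b_k)\leq b_k/x$, to which only $z\notin A_y$ contribute. This gives
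\begin{equation}
\int d\Delta\,\Phi(b_k)\leq|A_y|+2y\,{\bf 1}\big[y>2\sqrt{xD}\,\big]+\frac{y^2}{2x}\,\mu\{\phi\geq y\}.
\label{three}
\end{equation}

At fixed $\Delta_{0k}$, the average $\overline\mu$ may be taken to be independent of $y$, for two reasons. First, the chosen defect is placed uniformly in the box, so $J_k$ is independent of the couplings among the other defects. Second, the shifts $p_{k-1}$ can be removed by Pinsker's inequality again. Removing them changes the sum (\ref{sum}) by at most $(8g\Lambda J_{\rm M}/x)\,O(W^{-1/2})$.

According to Eq.~(\ref{count}), it remains to integrate Eq.~(\ref{three}) with the weight $4g\,dy/y^2$ up to $y=4J_{\rm M}$, and then over $\ln\Delta_0$. The middle term gives the logarithm in Eq.~(\ref{eta}). The first term gives at most $4g\int dz/\phi$. The third gives at most $(2g/x)\int\phi\,d\overline\mu$, and by Eq.~(\ref{convex}) this is also at most $4g\int dz/\phi$. Finally,
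\[
8\int\frac{dz}{\phi}=\frac{4\sqrt\pi\,\Gamma(1/4)}{\Gamma(3/4)}\sqrt{\frac Dx}<21\sqrt{\frac Dx},
\]
which completes the proof of Eq.~(\ref{eta}).

The third estimate passes from thermodynamics to dynamics by means of {\it sum rules}, in the manner of Falk and Bruch \cite{falk}. A pair of eigenstates of $H$ with energy difference $E>0$ and populations $\pi_m>\pi_n$ contributes $2|\sigma^z_{mn}|^2(\pi_m-\pi_n)/E$ to $w$. The interaction commutes with $\sigma^z$, so $[\sigma^z,[H,\sigma^z]]=2\Delta_0\sigma^x$ and $(i[H,\sigma^z])^2=\Delta_0^2$. Put $\theta(E)=E/t(E)$, an increasing function that is at least $\max(E,2T)$. The thermal averages of the two identities read
\begin{equation}
\int w(dE)\,E^2=2\Delta_0X,\qquad\int w(dE)\,E^2\,\theta(E)=2\Delta_0^2,\qquad X=\langle\sigma^x\rangle=-2\frac{\partial F}{\partial\Delta_0}.
\label{rules}
\end{equation}
Thus the free energy alone fixes the mean of $\theta$ over the absorption spectrum of a defect.

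The first result can now be stated. Choose any trial gap $E_{\rm g}\leq\Delta_{\rm M}$, let $\theta_{\rm g}=\theta(E_{\rm g})$, and average $n$ below $E_{\rm g}$ with a positive weight:
\[
n_{\rm g}=\frac1M\int_0^{E_{\rm g}}n(E)\,E\,[\theta_{\rm g}t(E)-E]\,dE,\qquad M=\int_0^{E_{\rm g}}E\,[\theta_{\rm g}t(E)-E]\,dE .
\]
A cut-off at $E_{\rm g}$ would make $n_{\rm g}=0$. For the interacting system, at every temperature,
\begin{equation}
n_{\rm g}\geq1-\eta(x_{\rm g})-\frac{\theta_{\rm g}E_{\rm g}\Delta_1}{M},\qquad x_{\rm g}=\frac{M}{\theta_{\rm g}^2-E_{\rm g}^2/2}.
\label{main}
\end{equation}

To prove this, note that Eq.~(\ref{rules}) implies $\int w(dE)\,E^2(\theta_{\rm g}-\theta)_+\geq2\Delta_0(\theta_{\rm g}X-\Delta_0)_+$. The two signs of $\Delta$ contribute equally on average, so
\[
Mn_{\rm g}\geq\overline Y,\qquad Y=\int_0^\infty d\Delta\int_{\Delta_1}^{\Delta_{\rm M}}d\Delta_0\,(\theta_{\rm g}X-\Delta_0)_+ .
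\]
Define $\psi(z)=\int_z^{E_{\rm g}}(\theta_{\rm g}t-E)\,dE$ and $\lambda(z)=T\ln(1+e^{-z/T})$. For $0<\Delta<E_{\rm g}-a$, stop the inner integral at $\Delta_*=[E_{\rm g}^2-(\Delta+a)^2]^{1/2}$. Since $X\leq1$, extending it down to zero costs at most $\theta_{\rm g}\Delta_1$. With Eq.~(\ref{F}),
\begin{align*}
\theta_{\rm g}\Delta_1+\int_{\Delta_1}^{\Delta_{\rm M}}(\theta_{\rm g}X-\Delta_0)_+\,d\Delta_0
&\geq2\theta_{\rm g}[F(\Delta,0)-F(\Delta,\Delta_*)]-\Delta_*^2/2\\
&\geq\psi(\Delta+a)-2\theta_{\rm g}[\lambda(\Delta)-\lambda(\Delta+a)] .
\end{align*}
Now integrate over $\Delta$. The function $\psi$ decreases and has integral $M$ on $(0,E_{\rm g})$, so the first term yields at least $M-a\psi(0)$. The last bracket yields at most $\int_0^a\lambda\,dz\leq aT\ln2$. By Eq.~(\ref{cosh}),
\[
\psi(0)+2\theta_{\rm g}T\ln2=2\theta_{\rm g}T\ln\Big(2\cosh\frac{E_{\rm g}}{2T}\Big)-\frac{E_{\rm g}^2}{2}\leq\frac{M}{x_{\rm g}} .
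\]
Hence $Y+\theta_{\rm g}E_{\rm g}\Delta_1\geq M(1-a/x_{\rm g})$. This holds trivially for $a\geq E_{\rm g}$, because $M\leq E_{\rm g}\psi(0)$. The left side is positive, so $a/x_{\rm g}$ may be replaced by $\min(1,a/x_{\rm g})$. Averaging with Eq.~(\ref{eta}) gives Eq.~(\ref{main}).

As $T\to0$, the normalized weight becomes $6E(E_{\rm g}-E)/E_{\rm g}^3$ and $x_{\rm g}\to E_{\rm g}/3$. For $12J_{\rm M}^2\geq E_{\rm g}\Delta_{\rm M}$ the bound then reads
\begin{equation}
n_{\rm g}\geq1-73\,g\sqrt{\frac{\Delta_{\rm M}}{E_{\rm g}}}-4g\Lambda\ln\frac{12J_{\rm M}^2}{E_{\rm g}\sqrt{\Delta_1\Delta_{\rm M}}}-\frac{6\Delta_1}{E_{\rm g}} .
\label{zero}
\end{equation}
The logarithmic term has the form of the perturbative dipole gap \cite{bse,burin}. If the last two terms add up to less than $1/2$, a gap requires $E_{\rm g}\leq(146g)^2\Delta_{\rm M}$. This scale is of second order in $g$. By contrast, the coupling at the mean distance between defects is of order $g\Lambda W$, which is of first order and grows with $W$.

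For silica, $C=3.1\times10^{-4}$ \cite{thompson}. The other parameters can only be estimated. For elastic dipoles \cite{black} I take $\overline{|u|}\approx0.3\,\gamma^2/\rho v^2$, which gives $g\approx2\times10^{-4}$, and I use $\Delta_{\rm M}=4$\,K, $J_{\rm M}=10$\,K and $\Delta_1=10\,\mu$K. At $E_{\rm g}=6.6$\,mK the three corrections in Eq.~(\ref{zero}) are 0.36, 0.18 and 0.01, so $n_{\rm g}\geq0.45$. The larger coupling $g=C$ still gives $n_{\rm g}>0.15$. With $g=2\times10^{-4}$, the bound exceeds 0.26 at the 3.1\,mK of Ref.~\cite{strehlow}. It stays positive down to 1.5\,mK, although there the margin is smaller than the uncertainty of the parameters.

The second result compares the speed of sound with that of the TM from both sides. Let $R_{\rm TM}$ be the value of $R$ for $J_{ij}=0$. Consider any sequence of parameters along which
\begin{equation}
\eta(T)\,[1+\ln_+(\Delta_{\rm M}/T)]\to0 .
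\label{cond}
\end{equation}
Then, for every fixed $c>0$,
\begin{equation}
R(cT)-R_{\rm TM}(cT)\to0 .
\label{limit}
\end{equation}
Equation~(\ref{eta}) gives $\eta(T)\leq g\Lambda[8\ln_+(2J_{\rm M}/T)+25]+42g\sqrt{\Delta_{\rm M}/T}$. For $g\to0$ with $J_{\rm M}/\Delta_{\rm M}$ fixed and $\Lambda=O(\ln g^{-1})$, condition (\ref{cond}) therefore holds at all $T\gg g^2\ln^2(g^{-1})\,\Delta_{\rm M}$.

For the proof, set $\nu=cT$ and $r(\Delta_0)=\frac14\int\chi(\nu)\,d\Delta$, so that $R=\int\overline r\,d\Delta_0/\Delta_0$. Because $\frac14\chi\,d\Delta\leq\mu(d\Delta)$, we have $0\leq r\leq1$. By Eq.~(\ref{convex}), the asymmetries $|\Delta|>L$ contribute at most $D/L$ to $r$. Fix a large number $K$ and divide $[\Delta_1,\Delta_{\rm M}]$ into three ranges. The constants implied below depend only on $c$.

In the range $\Delta_0<T/K$, Eq.~(\ref{rules}) and $\theta\geq2T$ give $\chi\leq\Delta_0^2/(T\nu^2)$. Taking $L=T^2/\Delta_0$ shows that $r=O(\Delta_0/T)$. This range contributes $O(1/K)$ to both $R$ and $R_{\rm TM}$.

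In the range $T/K\leq\Delta_0\leq KT$, the asymmetries $|\Delta|>K^3T$ contribute $O(1/K)$. The rest is a compact set in $\Delta/T$ and $\Delta_0/T$. The correlation function $\langle s(\tau)s(0)\rangle=\int e^{-\tau E}S(dE)$ is the Laplace transform of a probability measure $S$ on the real line, and $\chi=\int S(dE)\,2E/(E^2+\nu^2)$. By Eq.~(\ref{I}), this correlation function differs from that of an isolated defect by at most $e^{a/T}-1$ for $0\leq\tau\leq\beta$. Convergence of Laplace transforms on an interval implies convergence of the integrals of continuous functions that vanish at infinity. Thus $T(\chi-\chi_{\rm TM})\to0$ as $a/T\to0$. The convergence is uniform in the surroundings and on the compact set, as one sees by passing to convergent subsequences. Since $T\chi\leq1/c$, and $a/T\to0$ in probability by Eq.~(\ref{eta}), the compact set makes a vanishing contribution to $R-R_{\rm TM}$.

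In the range $\Delta_0>KT$, put ${\cal E}=\sqrt{\Delta^2+\Delta_0^2}$. The tangent to $z^{-2}$ at $z={\cal E}$ gives
\[
\frac1{E^2+\nu^2}\geq\frac1{[\theta(E)+\nu]^2}\geq\frac3{{\cal E}^2}-\frac{2[\theta(E)+\nu]}{{\cal E}^3}.
\]
Insert Eq.~(\ref{rules}), use $X\leq1$ in the term proportional to $\nu$, and integrate over $\Delta$:
\[
r\geq1-\frac{2\nu}{\Delta_0}-3\Delta_0\int\frac{d\Delta}{{\cal E}^2}\,\frac{\partial}{\partial\Delta_0}\Big(F+\frac{\cal E}2\Big).
\]
By Eq.~(\ref{F}), $F+{\cal E}/2$ lies between $-T\ln2$ and $a$. As ${\cal E}^{-2}$ decreases with $\Delta_0$, an integration by parts gives, for $L<\Delta_{\rm M}$,
\[
0\leq\int_L^{\Delta_{\rm M}}(1-r)\,\frac{d\Delta_0}{\Delta_0}\leq\frac{3\pi(a+T)+2\nu}{L}.
\]
Choose $L=\max(KT,a,\Delta_1)$, and use $1-r\leq1$ below $L$. The integral of $1-r$ over the third range is then at most
\[
O(1/K)+[3\pi+\ln_+(\Delta_{\rm M}/T)]\min(1,a/T).
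\]
The same holds for the TM, with $a=0$. The average of the last term vanishes by Eqs.~(\ref{eta}) and (\ref{cond}). Adding the three ranges and letting $K\to\infty$ proves Eq.~(\ref{limit}).

For $\Delta_1\ll T\ll\Delta_{\rm M}$, three conclusions follow. First, at fixed $\nu/T$ the law $\delta v/v=C\ln T+{\rm const}$ holds with the slope and the constant of the TM, up to $o(C)$. Second, $R(cT)-R(T)$ is, apart from a factor $1-c^2$, a Stieltjes transform in $(E/T)^2$ of the positive measure $n\,t\,E\,dE/(E^2+T^2)$. Its convergence for all $c$ implies that $n(E)$, averaged over any fixed interval of positive $E/T$, tends to 1. Third, $R$ decreases with $\nu$, and $R_{\rm TM}(0)-R_{\rm TM}(cT)\leq\pi c/4$. Hence for $\nu/T\to0$, however fast,
\begin{equation}
\delta v/v\leq(\delta v/v)_{\rm TM}+o(C).
\label{ceiling}
\end{equation}
A cut-off at an energy comparable to $T$ removes compliance and raises $\delta v/v$ by an amount of order $C$. Equation~(\ref{ceiling}) forbids this. It does allow additional softening and absorption at frequencies far below $T$. It is therefore consistent with relaxation driven by interactions \cite{burin98}, for which the internal friction of silica gives evidence below 10\,mK \cite{feff08}.

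To conclude, the interactions of Eq.~(\ref{model}) preserve the resonant response of the Tunneling Model down to energies of second order in $g$. For the parameters estimated here, they cannot generate the 6.6\,mK cut-off of Ref.~\cite{thompson}. The proofs rely on thermal equilibrium and on independent signs of the couplings, so they do not cover the sign correlations of true elastic dipoles. At the coupling of silica, the constants exclude a gap but not a partial depletion of the spectrum. I expect that the square root term in Eq.~(\ref{zero}) can be removed, since it treats the fast polarization of high energy neighbors as if it were slow, but I have not proved this. Within these limits, a true cut-off of several mK would have to belong to the individual defects or come from degrees of freedom outside the model, such as nuclear moments \cite{quadrupole}.

\end{document}
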